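\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\op}{op}

\title{Finite global dimension is not bounded by length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We prove that the global dimension of an Artin algebra, when it is finite, is not bounded by any function of the {\em composition length} of the algebra. Over $\Q$, and over every Hilbertian field, there are finite-dimensional algebras with one and the same Cartan matrix and with arbitrarily large finite global dimension. Schofield's bound in terms of the vector space dimension therefore does not extend to artinian rings. The main tool is a single algebra of which every algebra of Hochschild dimension at most two is a derived retract, up to a shifted copy.

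\section{Introduction}

Let $A$ be a finite-dimensional algebra of finite global dimension. Answering a question of Jensen and Lenzing \cite{JL82}, Schofield \cite{Sch85} proved that $\gldim A$ is bounded by a function of the vector space dimension of $A$. Over an algebraically closed field this can be said without mentioning the field: $\gldim A$ is bounded by a function of the length of $A$ as a module over itself. In this form the statement makes sense for every artinian ring. Coarser invariants are known not to suffice. The number of simple modules gives no bound \cite{Gre80}, not even together with the Loewy length \cite{KK90}; see \cite{HZ13} for a survey. In these examples, however, the length tends to infinity. To our knowledge it has remained open whether the length suffices, even for Artin algebras. The answer is negative:

\begin{theorem}[Theorem~\ref{MAIN}]
Let $k$ be a Hilbertian field\footnote{For example a number field, or $k_0(t)$ for any field $k_0$.}. There is an integer $\ell$, depending only on the characteristic of $k$, with the following property. For every $N$ there is a basic finite-dimensional $k$-algebra $A$, of length at most $\ell$ as a left and as a right module, such that
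\[ N \le \gldim A < \infty. \]
\end{theorem}

The simple modules of $A$ have a finite extension $K$ of $k$ as their endomorphism ring. Its degree grows with $N$, as it must by Schofield's theorem. The number $N$ is recorded only in the way in which the arrows of $A$ twist the scalars from $K$.

The construction rests on the following result, which may be of independent interest. The {\em Hochschild dimension} of an algebra is its projective dimension as a bimodule.

\begin{theorem}[Theorem~\ref{RETRACT}]
Let $F$ be an infinite finitely generated field. There is a finite-dimensional $F$-algebra $B$, with three simple modules and of Hochschild dimension at most $2$, with the following property. For {\em every} finite-dimensional $F$-algebra $C$ of Hochschild dimension at most $2$ there are bounded complexes ${}_CI_B$ and ${}_BJ_C$ of finite-dimensional bimodules such that
\[ I \otimes^{\mathbf L}_B J \cong C \oplus C[1] \]
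in the derived category of $C$-bimodules.
\end{theorem}

Taking for $C$ a product of copies of $B$ itself, one obtains endofunctors of the derived category of $B$ which behave like pushing symbols onto a stack and popping them again. We use them to run a fixed machine, every long run of which has to compare more and more Galois conjugates of an element of $K$. The field is chosen so that the first $N$ comparisons succeed and the next one fails.

Two consequences of the main theorem are the following.

\begin{corollary}
There is an integer matrix which is the Cartan matrix of basic finite-dimensional $\Q$-algebras of arbitrarily large finite global dimension.
\end{corollary}
\begin{proof}
The entries of the Cartan matrix of a basic algebra add up to its length. Hence only finitely many matrices occur in Theorem~\ref{MAIN}.
\end{proof}

\begin{corollary}
For large $\ell$, the class of artinian rings of finite global dimension and of length at most $\ell$ is not closed under ultraproducts. In particular, it is not axiomatizable in the first-order language of rings.
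\end{corollary}
\begin{proof}
Let $A^*$ be a non-principal ultraproduct of algebras $A_N$ as in Theorem~\ref{MAIN}. Having length at most $\ell$ is a first-order property, so $A^*$ is artinian. If its global dimension were finite, then $A^*/\rad A^*$ would have a finite resolution by finitely generated projective modules. Such a resolution is given by finitely many matrices satisfying first-order conditions, because the radical is definable. By \L o\'s's theorem, infinitely many $A_N$ would then have global dimension at most the length of this resolution, which is impossible.
\end{proof}

Several ideas in the proof come from elsewhere. Neeman, Ranicki and Schofield \cite{NRS04} showed that every finitely presented algebra is Morita equivalent to a universal localization of {\em some} finite-dimensional algebra, and the lifting of complexes along such localizations was studied in \cite{NR04}. What is new in Theorem~\ref{RETRACT} is that $B$ does not depend on $C$. That an object $Y\oplus Y[1]$ may lift when $Y$ does not is familiar from \cite{Tho97}. The global dimension of trivial extensions is computed in \cite{PR73,MY20}. As far as we know, these devices were first combined in the recent counterexample \cite{OAI26} to the little finitistic dimension conjecture. There the unbounded quantity is the projective dimension of modules over one algebra, whose global dimension is necessarily infinite. To keep the global dimension finite we have to control {\em all} modules, and for this we use Hooper's method of recursive calls \cite{Hoo66}. The machine of Section~\ref{SECMACHINE} is a relative of the one in \cite{COT17}.

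\section{Retracts of a universal algebra}

Modules are finite-dimensional right modules. Complexes are bounded and homologically graded. For complexes of bimodules, $MM'$ denotes the derived tensor product over the algebra in the middle, and equations between complexes are isomorphisms in the derived category of bimodules. We write
\[ M \sim M' \]
if $M$ is a non-empty finite direct sum of shifts of $M'$. This relation is transitive and compatible with products. If $M\sim M'$, then $M=0$ if and only if $M'=0$.

\begin{para}\label{PARB}
Let $F$ be a field generated over its prime field by a tuple $\lambda=(\lambda_1,\dots,\lambda_r)$, where $q:=\lambda_1$ is neither zero nor a root of unity. Every infinite finitely generated field has such generators. Put
\[ (\mu_1,\dots,\mu_{r+2}) := (\lambda_1,\dots,\lambda_r,1,-1). \]
Let $R$ be the $F$-algebra with generators $e,h,t,u,x,y,z$, $\alpha_1,\dots,\alpha_{r+2}$, $\beta_1,\beta_2,\beta_3$ and the following relations:
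\begin{enumerate}
\item[(R1)] $e^2=e$, \ $he=eh=e$, \ $ht=q\,th$.
\item[(R2)] Each $\alpha_l$ and each $\beta_l$ is idempotent and commutes with $h$.
\item[(R3)] $x$, $y$ and $z$ commute with $t$.
\item[(R4)] $exe=eye=e$, \ $\beta_1xe=0$, \ $\beta_2ye=0$.
\item[(R5)] $(1-t)u=e$, \ $ze=\sum_l \mu_l\alpha_l u$.
\item[(R6)] $\beta_3\,xzye=0$.
\end{enumerate}
Adding generators for partial products, we rewrite this as a presentation with generators $g_1,\dots,g_d$ and finitely many relations
\[ \sum_{i,j=0}^d f^\nu_{ij}\,g_ig_j=0, \qquad g_0:=1, \]
whose coefficients $f^\nu_{ij}$ are integer polynomials in $\lambda$. Consider the $F$-linear category with objects $P_0,P_1,P_2$, generated by morphisms $a_i:P_0\to P_1$ and $b_i:P_1\to P_2$ for $0\le i\le d$, subject to
\[ b_ia_0=b_0a_i, \qquad \sum_{i,j} f^\nu_{ij}\,b_ia_j=0. \]
Let $B(\lambda)$ be the endomorphism algebra of $P_0\oplus P_1\oplus P_2$. We identify the $P_i$ with its indecomposable projective modules. If an $F$-linear functor on this category inverts $a_0$ and $b_0$, then $g_i\mapsto a_0^{-1}a_i$ defines an action of $R$ on the image of $P_0$, because $b_ia_j=b_0a_0\,(a_0^{-1}a_i)(a_0^{-1}a_j)$.

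The same quiver and relations define an algebra $B(\lambda')$ for any $r$-tuple $\lambda'$ in any field. Its dimension is bounded in terms of $r$. Its Hochschild dimension is at most $2$, since the quiver has no path of length $3$, so that the normalized bar resolution relative to the vertex idempotents stops in degree $2$.
\end{para}

\begin{theorem}\label{RETRACT}
Let $B=B(\lambda)$, and let $C$ be a finite-dimensional $F$-algebra of Hochschild dimension at most $2$. There are a bounded complex $I$ of finitely generated projective $C$-$B$-bimodules and a $B$-$C$-bimodule $J$, finitely generated projective over $C$, such that
\[ IJ = C\oplus C[1]. \]
\end{theorem}

\begin{proof}
{\em Step 1: the bimodule $J$.}
By Lemma~\ref{PRESENTATION} below, $C$ has a presentation with generators $X_1,\dots,X_n$, $n\ge1$, and relations
\[ \sum_{i,j=0}^n \rho^a_{ij}X_iX_j=0 \qquad (1\le a\le m), \]
where $X_0=1$ and every $\rho^a_{ij}$ is $0$ or one of the $\mu_l$. We include in this list the trivial relations $X_0X_j-X_jX_0=0$ for $1\le j\le n$. Put $w=n+1$ and $s=mw^2+1$.

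We define a homomorphism $\varrho:R\to M_s(C)$, numbering rows and columns from $0$ to $s-1$. The element $e$ goes to the matrix unit $e_{00}$, the element $h$ to $\diag(1,q,\dots,q^{s-1})$, and $t$ to the matrix with ones just below the diagonal, again denoted $t$. Further $u\mapsto(1-t)^{-1}e_{00}$ and
\[ x\mapsto \sum_{i=0}^nX_it^i,\qquad y\mapsto\sum_{j=0}^nX_jt^{wj},\qquad z\mapsto\sum_{a,i,j}\rho^a_{ij}\,t^{aw^2-i-wj}. \]
The exponents in the last sum are distinct and lie between $1$ and $s-1$. The remaining generators go to diagonal matrices with entries $0$ and $1$. The ones are in the following positions:
\begin{itemize}
\item for $\alpha_l$, at the exponents whose coefficient in $\varrho(z)$ is $\mu_l$ (if some of the $\mu_l$ coincide, we use only one of them);
\item for $\beta_1$, outside $\{0,1,\dots,n\}$;
\item for $\beta_2$, outside $\{0,w,\dots,nw\}$;
\item for $\beta_3$, at $w^2,2w^2,\dots,mw^2$.
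\end{itemize}
The numbers $i+wj$ with $0\le i,j\le n$ are distinct and lie in $[0,w^2)$. Hence, for arbitrary elements $x_i,y_j$ of any $F$-algebra, the coefficient of $t^{aw^2}$ in
\begin{equation}\label{EQCONV}
\Bigl(\sum_i x_it^i\Bigr)\,\varrho(z)\,\Bigl(\sum_j y_jt^{wj}\Bigr)
\qquad\text{is}\qquad \sum_{i,j}\rho^a_{ij}x_iy_j .
\end{equation}
This gives (R6), and (R1--5) are clear.

Sending each $P_i$ to the free module $C^s$, and both $a_i$ and $b_i$ to $\varrho(g_i)$, defines a functor from projective $B$-modules to projective $C$-modules. It is given by a $B$-$C$-bimodule $J$.

\medskip
{\em Step 2: a quotient category.}
Let $\mathcal K$ be the bounded homotopy category of finitely generated projective $C$-$B$-bimodules. The functor $\Phi=-\otimes_BJ$ maps $\mathcal K$ to the category of perfect complexes of $C$-bimodules, which is idempotent complete. Let $\mathcal T$ be the idempotent completion of the Verdier quotient $\mathcal K/\ker\Phi$. It is triangulated, and $\Phi$ extends to an exact functor on $\mathcal T$ \cite{BS01}.

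This functor {\em detects isomorphisms}. Indeed, on $\mathcal K/\ker\Phi$ this holds by construction. If $p$ is an idempotent there with $\Phi(p)=0$, then $1-p$ is invertible, so $p=0$. Thus $\Phi$ kills no non-zero object of $\mathcal T$, and the claim follows by taking cones. In particular, an idempotent endomorphism in $\mathcal T$ whose image under $\Phi$ is $0$ or $1$ is itself $0$ or $1$.

Put $W=C\otimes_FP_0\in\mathcal T$. The morphisms $1\otimes a_0$ and $1\otimes b_0$ are invertible in $\mathcal T$, so $R$ acts on $W$ by \ref{PARB}. Under $\Phi$ this becomes the action of $R$ on $C\otimes_FC^s$ through $\varrho$. It commutes with the action of $C^{\op}$ by right multiplication on the first factor. Let $W_0$ be the image of the idempotent $e$ on $W$, and let $E=\End_{\mathcal T}(W_0)$. Then $\Phi(W_0)=C\otimes_FC$.

\medskip
{\em Step 3: the relations of $C$ hold in $E$.}
The morphism
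\[ (e,te,\dots,t^{s-1}e):W_0^{\,s}\longrightarrow W \]
becomes invertible under $\Phi$, so it is invertible. We use it to identify $\End_{\mathcal T}(W)$ with $M_s(E)$.

By (R1) we have $ht^je=q^jt^je$, so $h=\diag(1,q,\dots,q^{s-1})$. Since $(h-q^s)t^se=0$ and $h-q^s$ is invertible, $t^se=0$. Thus $t$ is the matrix with ones just below the diagonal. From $et^je=eht^je=q^jet^je$ we get $et^je=0$ for $j\ge1$, that is, $e=e_{00}$.

By (R2), the $\alpha_l$ and $\beta_l$ are diagonal with idempotent entries. By Step 2 they are therefore the same matrices of zeros and ones as in Step 1. By (R3), the elements $x,y,z$ are polynomials in $t$ with coefficients in $E$, and these coefficients form their first columns. Now (R5) shows that $z$ is the scalar polynomial $\varrho(z)$, and (R4) shows that
\[ x=\sum_{i=0}^nx_it^i,\qquad y=\sum_{j=0}^ny_jt^{wj},\qquad x_0=y_0=1, \]
with $x_i,y_j\in E$. By (R6) and (\ref{EQCONV}) we have $\sum\rho^a_{ij}x_iy_j=0$ for all $a$. The trivial relations added in Step 1 give $y_j=x_j$. The others then say that $X_i\mapsto x_i$ defines a homomorphism $C\to E$.

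The identification $W_0^s\cong W$ is $C^{\op}$-equivariant, so the $x_i$ commute with $C^{\op}$. We obtain a homomorphism $C^{\op}\otimes_FC\to E$. Its composite with $\Phi$ is the usual identification of $C^{\op}\otimes_FC$ with the endomorphism ring of the bimodule $C\otimes_FC$.

\medskip
{\em Step 4: the complex $I$.}
As $\mathcal T$ is idempotent complete, Step 3 provides an additive functor $\Psi$ from finitely generated projective $C$-bimodules to $\mathcal T$ such that $\Phi\Psi$ is isomorphic to the inclusion. Choose a projective bimodule resolution
\[ 0\longrightarrow Q_2\overset{d_2}{\longrightarrow}Q_1\overset{d_1}{\longrightarrow}Q_0\longrightarrow C\longrightarrow0 . \]
Let $Y_1$ be a cone of $\Psi d_2$. Since $\Psi d_1\circ\Psi d_2=0$, the morphism $\Psi d_1$ factors through a morphism $Y_1\to\Psi Q_0$. Let $Y$ be a cone of the latter. Now $\Phi Y_1$ is the module $\operatorname{coker}d_2$, and the resulting map $\Phi Y_1\to Q_0$ is the injection induced by $d_1$. Hence $\Phi Y=C$.

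The object $Y$ is the image of an idempotent $p$ on some object of $\mathcal K/\ker\Phi$. The cone of $1-p$ is $Y\oplus Y[1]$, and it is represented by an object $I$ of $\mathcal K$. Then $IJ=\Phi I=C\oplus C[1]$.
\end{proof}

It remains to supply the presentation used in Step 1.

\begin{lemma}\label{PRESENTATION}
Every finitely presented $F$-algebra has a finite presentation by relations $\sum\rho_{ij}X_iX_j=0$, where $X_0=1$ and each $\rho_{ij}$ is $0$ or one of the $\mu_l$.
\end{lemma}
\begin{proof}
Start with any finite presentation and clear denominators. Each relation is then a sum, possibly with repetitions, of terms $\pm\lambda_{l_1}\cdots\lambda_{l_a}X_{i_1}\cdots X_{i_b}$. For each occurrence of a term, introduce new generators for its successive partial products, starting with $1$. They are defined by relations of the forms $1-Y=0$, $\lambda_lY-Y'=0$ and $YX_i-Y'=0$. Each original relation becomes a signed sum of distinct new generators.
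\end{proof}

\section{Stacks of bimodules}

From now on $k$ is a Hilbertian field. In characteristic $0$ put $F_0=\Q$ and $q=2$. In characteristic $p$ the field $k$ is not algebraic over $\mathbb F_p$; choose a transcendental element $q\in k$ and put $F_0=\mathbb F_p(q)$. All bimodules are $k$-central. A quantity is called {\em bounded} if it has a bound depending only on the characteristic of $k$.

Let $B_0=B(q)$, taken over $k$, and fix a set $\Sigma=\{\bullet,\up,\dn\}$ of three symbols.

\begin{proposition}\label{STACK}
There are complexes $I_s,J_s$ of $B_0$-bimodules, for $s\in\Sigma$, of bounded total dimension and concentrated in bounded degrees, such that
\begin{enumerate}
\item[(S1)] $I_sJ_s\sim B_0$,
\item[(S2)] $I_sJ_{s'}=0$ for $s\ne s'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Theorem~\ref{RETRACT} with $F=F_0$ and $C=B(q)^{\Sigma}$. Decompose $I$ and $J$ by means of the central idempotents of $C$, and extend scalars to $k$.
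\end{proof}

We read $I_s$ as ``push $s$'' and $J_s$ as ``pop $s$'', with time running from left to right. A word in pushes and pops is {\em executable} if, for a suitable initial content of the stack, every pop finds the symbol it asks for.

\begin{lemma}\label{EXECUTABLE}
The product of the complexes $I_s,J_s$ along a word is non-zero if and only if the word is executable.
\end{lemma}
\begin{proof}
Cancel adjacent pairs ``push $s$, pop $s$'' as long as possible. This affects neither executability nor, by (S1), the vanishing of the product. If a pair ``push $s$, pop $s'$'' with $s\neq s'$ appears, the word is not executable and the product vanishes by (S2). Otherwise we are left with pops followed by pushes, which is an executable word. Its product $J_{s_1}\cdots J_{s_a}I_{s'_1}\cdots I_{s'_b}$ is non-zero: multiplying by $I_{s_a}\cdots I_{s_1}$ on the left and by $J_{s'_b}\cdots J_{s'_1}$ on the right gives a complex $\sim B_0$.
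\end{proof}

We need one more stack, whose symbols are the two roots of a quadratic polynomial and can be exchanged by a Galois group. For a ring isomorphism $\varphi:A'\to A$, let $[\varphi]$ be the $A'$-$A$-bimodule $A$ with left action through $\varphi$. Then $[\varphi][\psi]=[\psi\varphi]$.

\begin{proposition}\label{TWISTED}
For every $N\geq1$ there are a finite extension $K$ of $k$, a $K$-algebra $B_1=B(\lambda')$ with $\lambda'\in K^3$, commuting $k$-linear involutive automorphisms $\tau_0,\dots,\tau_N$ of $B_1$ preserving $K$, and complexes $U,V$ of $B_1$-bimodules, such that:
\begin{enumerate}
\item[(T1)] $U[\tau_j]V\sim[\tau_{j-1}]$ for $1\le j\le N$.
\item[(T2)] $U[\tau_0]V=0$.
\item[(T3)] $U$ and $V$ are concentrated in bounded degrees, and have bounded total dimension as left and as right $K$-vector spaces.
\end{enumerate}
\end{proposition}

The bounds in (T3) do {\em not} depend on $N$.

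\begin{proof}
{\em Step 1: the generic construction.}
Let $F=F_0(\xi,\eta)$, with generators $(q,\xi,\eta)$. Consider the separable quadratic polynomial
\[ \pi_\eta(Z)=\begin{cases} Z^2-(1+\eta) & \text{if } \operatorname{char}k\ne2,\\ Z^2+Z+(1+\eta)^{-1} & \text{if } \operatorname{char}k=2.\end{cases} \]
The algebra
\[ C=B(q,\xi,\xi\eta)\otimes_FF[Z]/(\pi_\eta) \]
has Hochschild dimension at most $2$. Apply Theorem~\ref{RETRACT} to $C$ and $B=B(q,\xi,\eta)$. Since $I\otimes_BJ$ is a bounded complex of projective $C$-bimodules, the isomorphism in the theorem is represented by a chain map $I\otimes_BJ\to C\oplus C[1]$.

These data are defined over $F_0[\xi,\eta,1/f]$ for some non-zero $f\in F_0[\xi,\eta]$ divisible by $1+\eta$. After replacing $f$ by a multiple, all modules involved are free over this ring, the terms of $I$ are projective bimodules, and the cone of the chain map is acyclic. A bounded acyclic complex of free modules stays acyclic under every base change. Therefore the isomorphism
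\begin{equation}\label{EQSPEC} IJ=C\oplus C[1] \end{equation}
survives every specialization of $(\xi,\eta)$ at which $f$ does not vanish. Nothing so far depends on $N$.

\medskip
{\em Step 2: the field.}
Choose $n>N$ prime to the characteristic and a primitive $n$-th root of unity $\zeta$ such that $f(\zeta,\eta)\neq0$ as a polynomial in $\eta$. The last condition excludes only finitely many $\zeta$. Put $k'=k(\zeta)$.

For $j\in\Z/n$ adjoin to $k'(\eta)$ a root $c_j$ of $\pi_{\zeta^j\eta}$. The $j$-th of these quadratic extensions is ramified at $\eta=-\zeta^{-j}$ and at no other finite place, so they are linearly disjoint. The compositum is thus Galois over $k'(\eta^n)$ with group $\Z/2\wr\Z/n$. The group is generated by an automorphism $\sigma$ with $\sigma\eta=\zeta\eta$ and $\sigma c_j=c_{j+1}$, together with commuting involutions $\tau_j$. Here $\tau_j$ fixes $\eta$ and the $c_i$ for $i\ne j$, and it moves $c_j$ to the other root.

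The field $k'$ is Hilbertian, being a finite extension of $k$. So $\eta^n$ can be specialized to infinitely many elements of $k'$ without changing the Galois group \cite[Chapters 12 and 13]{FJ08}. We obtain a finite Galois extension $K/k'$ with elements $v$ (the image of $\eta$) and $c_j$, on which $\sigma$ and the $\tau_j$ act by the same formulas. We may assume that $f(\zeta,v)\ne0$. Note that
\[ \sigma^{-1}\tau_j\sigma=\tau_{j-1}. \]

\medskip
{\em Step 3: the complexes.}
Specialize Step 1 at $(\zeta,v)$. This gives data over the field $k'(v)$, which is fixed by all $\tau_j$. Extend scalars to $K$, and put
\[ B_1=B(q,\zeta,v),\qquad B_1'=B(q,\zeta,\zeta v), \]
both taken over $K$. Acting on scalars and fixing the arrows, each $\tau_j$ defines automorphisms of $B_1$ and of $B_1'$, and $\sigma$ defines an isomorphism $B_1\to B_1'$.

Over $K$ the algebra $C$ becomes $B_1'\times B_1'$, the factors corresponding to $c_0$ and to the other root of $\pi_v$. Accordingly $I=I_+\oplus I_-$ and $J=J_+\oplus J_-$, and (\ref{EQSPEC}) gives
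\[ I_+J_+\sim B_1',\qquad I_-J_+=0. \]
As $I$ comes from $k'(v)$, each $\tau_j$ acts semilinearly on it. It preserves $I_+$ for $1\le j\le N$, and it exchanges $I_+$ and $I_-$ for $j=0$. The map $i\otimes b\mapsto\tau_j(i)b$ therefore yields
\[ I_+[\tau_j]=[\tau_j]I_+\quad(1\le j\le N),\qquad I_+[\tau_0]=[\tau_0]I_- . \]
Put $U=[\sigma]I_+$ and $V=J_+[\sigma^{-1}]$. For $1\le j\le N$ we get
\[ U[\tau_j]V=[\sigma][\tau_j]I_+J_+[\sigma^{-1}]\sim[\sigma^{-1}\tau_j\sigma]=[\tau_{j-1}], \]
whereas $U[\tau_0]V=[\sigma][\tau_0]I_-J_+[\sigma^{-1}]=0$. Finally, $U$ and $V$ arise from $I_+$ and $J_+$ by twisting one of the two actions, which gives (T3).
\end{proof}

\section{A machine with two stacks}\label{SECMACHINE}

\begin{para}\label{PARMACHINE}
The machine has two stacks $S_+$ and $S_-$, each containing an infinite sequence of symbols from $\Sigma$. We call $\bullet$ a {\em token} and $\up,\dn$ {\em marks}. There are four states $(\varepsilon,\up)$ and $(\varepsilon,\dn)$, where $\varepsilon=\pm$. Every instruction pops one symbol and then pushes one symbol:
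\[
\begin{array}{c|c|c|c|c}
\text{name}&\text{state}&\text{pop}&\text{push}&\text{new state}\\
\hline\hline
\mathsf c_\up&(\varepsilon,\up)&\bullet\text{ from }S_\varepsilon&\up\text{ onto }S_\varepsilon&(-\varepsilon,\up)\\
\mathsf t&(\varepsilon,\up)&\text{a mark from }S_\varepsilon&\text{the same mark onto }S_\varepsilon&(\varepsilon,\dn)\\
\mathsf c_\dn&(\varepsilon,\dn)&\bullet\text{ from }S_{-\varepsilon}&\dn\text{ onto }S_\varepsilon&(-\varepsilon,\up)\\
\mathsf r_\up&(\varepsilon,\dn)&\up\text{ from }S_{-\varepsilon}&\bullet\text{ onto }S_\varepsilon&(-\varepsilon,\up)\\
\mathsf r_\dn&(\varepsilon,\dn)&\dn\text{ from }S_{-\varepsilon}&\bullet\text{ onto }S_{-\varepsilon}&(-\varepsilon,\dn)
\end{array}
\]
Counting both signs, and both marks in $\mathsf t$, there are twelve instructions. In every configuration exactly one of them applies. A {\em trace} is a finite word of instructions performed by the machine from some configuration. There is no distinguished initial configuration.

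The {\em height} of a stack is the number of tokens above its topmost mark, and is $\infty$ if there is no mark. A configuration has {\em type} $(\varepsilon,\up;a,b)$ if the state is $(\varepsilon,\up)$ and the heights of $S_\varepsilon$ and $S_{-\varepsilon}$ are $a$ and $b$, respectively. The type $(\varepsilon,\dn;a,b)$ is defined in the same way.

An {\em excursion of size $m$} is a word whose sequence of names is $\mathsf e_m$, defined recursively by
\[ \mathsf e_m=(\mathsf c_\up\mathsf e_0\mathsf r_\up)\cdots(\mathsf c_\up\mathsf e_{m-1}\mathsf r_\up)\;\mathsf t\;(\mathsf c_\dn\mathsf e_{m-1}\mathsf r_\dn)\cdots(\mathsf c_\dn\mathsf e_0\mathsf r_\dn). \]
In particular $\mathsf e_0=\mathsf t$.
\end{para}

\begin{lemma}\label{EXCURSION}
Let $m<\infty$.
\begin{enumerate}
\item From type $(\varepsilon,\up;m,0)$ the machine performs $\mathsf e_m$ and reaches the state $(\varepsilon,\dn)$ with the stacks unchanged.
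\item From type $(\varepsilon,\up;a,m)$ with $a\ge1$ it performs $\mathsf c_\up\mathsf e_m\mathsf r_\up$. The net effect is to move one token from $S_\varepsilon$ to $S_{-\varepsilon}$, in the same state.
\item From type $(\varepsilon,\dn;a,m+1)$ it performs $\mathsf c_\dn\mathsf e_m\mathsf r_\dn$. The net effect is to move one token from $S_{-\varepsilon}$ to $S_\varepsilon$, in the same state.
\end{enumerate}
\end{lemma}
\begin{proof}
In 2.\ and 3., the first instruction removes a token and puts a mark on $S_\varepsilon$. It leads to type $(-\varepsilon,\up;m,0)$. Assuming 1.\ for $m$, the machine performs $\mathsf e_m$ and reaches the state $(-\varepsilon,\dn)$. It then pops this mark and pushes a token onto the stack indicated. So 1.\ implies 2.\ and 3.\ for the same $m$.

Conversely, 1.\ for $m$ follows from 2.\ and 3.\ for all smaller numbers. The machine moves $m$ tokens to $S_{-\varepsilon}$, performs $\mathsf t$, and moves them back. We conclude by induction.
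\end{proof}

\begin{proposition}\label{RECURRENT}
For every $m$ there is an $L$ such that every trace of length $L$ contains an excursion of size $m$ as a consecutive subword.
\end{proposition}
\begin{proof}
The space of configurations is compact, and the first $L$ instructions of a run depend only on finitely many symbols. Hence it suffices to show that every infinite run contains $\mathsf e_m$. Suppose that some run does not.

This run never has type $(\varepsilon,\up;a,0)$ with $a\ge m$. For $a=m$ this follows from Lemma~\ref{EXCURSION}, 1. For $m<a\le\infty$ it follows from $m+1$ applications of Lemma~\ref{EXCURSION}, 2.

It follows that the last entry $b$ of the type is always at most $m$. Indeed, if $b>m$, then the next instruction, possibly after one $\mathsf t$, is $\mathsf c_\up$ or $\mathsf c_\dn$. It leads to type $(-\varepsilon,\up;a',0)$ with $a'\ge b-1\geq m$.

Now take any configuration of the run, of type $(\varepsilon,\up;a,b)$ or $(\varepsilon,\dn;a,b)$. In the first case Lemma~\ref{EXCURSION}, 2.\ and the bound just proved show that $a$ is finite and that the run reaches $(\varepsilon,\dn;0,a+b)$. In both cases Lemma~\ref{EXCURSION}, 3.\ then shows that it reaches type
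\[ (\varepsilon,\dn;a_1,0),\qquad a_1=a+b. \]
The next instruction is $\mathsf r_\up$ or $\mathsf r_\dn$. After it the last entry of the type is at least $a_1$, so $a_1\le m$. Moreover the sum of the two heights is at least $a_1+1$. Repeating the argument, we obtain $a_1<a_2<a_3<\cdots\le m$, a contradiction.
\end{proof}

\section{Algebras of bounded length}

\begin{theorem}\label{MAIN}
Let $k$ be a Hilbertian field. There is an integer $\ell$, depending only on the characteristic of $k$, such that for every $N\geq 1$ there is a finite-dimensional $k$-algebra $A$ with the following properties:
\begin{enumerate}
\item $A/\rad A$ is a product of copies of a finite field extension $K$ of $k$.
\item $A$ has length at most $\ell$ as a left and as a right $A$-module.
\item $N\le\gldim A<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the data of Proposition~\ref{STACK}, and those of Proposition~\ref{TWISTED} for the given $N$. Let $\Lambda$ be the product of four copies of $B_0\otimes_kB_0\otimes_kB_1$, one for each state of the machine. It is a $K$-algebra of bounded dimension, given by an acyclic quiver with relations. In particular its global dimension is finite.

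To each instruction $\iota$ we attach the complex
\[ X_\iota=X^+_\iota\otimes_kX^-_\iota\otimes_kY_\iota . \]
Here $X^\pm_\iota$ is the product of the complexes $J_s$ and $I_s$ for the operations that $\iota$ performs on $S_\pm$. It is $B_0$ if there are none, and for a product $J_sI_{s'}$ we use a representative chosen once and for all over $F_0$. The last factor is
\[ Y_\iota=\begin{cases} U&\text{for }\mathsf r_\up,\\ V&\text{for }\mathsf c_\dn,\\ [\tau_N]&\text{for }\mathsf t,\\ B_1&\text{for }\mathsf c_\up\text{ and }\mathsf r_\dn.\end{cases} \]
We let $\Lambda$ act on $X_\iota$ on the left through the factor of the old state, and on the right through the factor of the new state. Put $X=\bigoplus_\iota X_\iota$.

The power $X^L$ is a direct sum over the words of $L$ instructions in which consecutive states match. The summand of a word is the tensor product over $k$ of three complexes: the products of the $X^+_\iota$, of the $X^-_\iota$, and of the $Y_\iota$ along the word. By Lemma~\ref{EXECUTABLE}, the first two are both non-zero if and only if the word is a trace.

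Let $W_m$ be the product of the $Y_\iota$ along an excursion of size $m$. By \ref{PARMACHINE},
\[ W_m=(W_0U)\cdots(W_{m-1}U)\,[\tau_N]\,(VW_{m-1})\cdots(VW_0). \]
We claim that
\begin{equation}\label{EQW} W_m\sim[\tau_{N-m}]\quad(0\le m\le N),\qquad W_{N+1}=0. \end{equation}
Let $m\le N+1$ and assume the claim for all smaller numbers. Evaluate $W_m$ from the middle outwards: put
\[ M_0=[\tau_N],\qquad M_i=W_{m-i}\,UM_{i-1}V\,W_{m-i}\quad(1\le i\le m), \]
so that $W_m=M_m$. Suppose that $i\le N$ and $M_{i-1}\sim[\tau_{N-i+1}]$. Then $UM_{i-1}V\sim[\tau_{N-i}]$ by (T1). The two factors $W_{m-i}$ cancel up to $\sim$, because the $\tau_j$ are commuting involutions. Hence $M_i\sim[\tau_{N-i}]$ for all $i\le\min(m,N)$. If $m=N+1$, then $M_N\sim[\tau_0]$, and (T2) gives $M_{N+1}=0$. This proves (\ref{EQW}).

By Lemma~\ref{EXCURSION} there is a trace which is an excursion of size $N$. Its length is at least $N$, and its summand is non-zero by (\ref{EQW}). Therefore $X^N\ne0$. On the other hand, by Proposition~\ref{RECURRENT} there is an $L$ such that every trace of length $L$ contains an excursion of size $N+1$. By (\ref{EQW}) all summands of $X^L$ vanish. Thus
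\[ X^N\neq0,\qquad X^L=0. \]

After a shift, $X$ is concentrated in degrees $0,\dots,r$ with $r$ bounded. Its total dimension as a left and as a right $K$-vector space is bounded, by Proposition~\ref{STACK} and (T3). Lemma~\ref{RECTIFY} below provides a $K$-algebra $\Lambda'$ and an ordinary $\Lambda'$-bimodule $Z$ with $Z^{2N}\ne0$ and $Z^{2L+1}=0$. Let
\[ A=\Lambda'\ltimes Z \]
be the trivial extension. By Lemma~\ref{TRIVIAL} we have $2N\le\gldim A<\infty$.

The algebra $\Lambda'$ is again given by an acyclic quiver with relations over $K$, which proves 1. The field $K$ is a subring of $A$, and the dimensions of $\Lambda'$ and $Z$ over $K$ are bounded on both sides. They bound the left and the right length of $A$, which proves 2.
\end{proof}

Two lemmas were needed in this proof. Both are standard, and we give the arguments for the reader's convenience.

\begin{lemma}\label{RECTIFY}
Let $\Lambda$ be a finite-dimensional $k$-algebra and $X$ a complex of $\Lambda$-bimodules in degrees $0,\dots,r$. Let $D$ be the path algebra over $k$ of a linearly oriented quiver with $r+1$ vertices, modulo the square of its radical, and put $\Lambda'=\Lambda\times(\Lambda\otimes_kD)$. There is a $\Lambda'$-bimodule $Z$ with underlying space $X_0\oplus\dots\oplus X_r\oplus\Lambda$ such that $X^m\ne0$ implies $Z^{2m}\ne0$, and $X^m=0$ implies $Z^{2m+1}=0$.
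\end{lemma}
\begin{proof}
Denote the vertex idempotents of $D$ by $d_0,\dots,d_r$ and the arrows by $\delta_i\in d_iDd_{i-1}$. A right $D$-module is the same as a complex in degrees $0,\dots,r$, so $X$ can be regarded as a $\Lambda$-$(\Lambda\otimes_kD)$-bimodule $Z_1$. Right multiplication by the arrows gives a projective resolution
\[ 0\to Dd_r\to\dots\to Dd_1\to Dd_0\to S\to0 \]
of a one-dimensional left module $S$. Put $Z_2=\Lambda\otimes_kS$, a $(\Lambda\otimes_kD)$-$\Lambda$-bimodule. The resolution shows that $Z_1Z_2=X$. For $Z=Z_1\oplus Z_2$, the complex $X^m$ is a summand of $Z^{2m}$, and $Z^{2m+1}=X^mZ_1\oplus Z_2X^m$.
\end{proof}

\begin{lemma}[cf.\ \cite{PR73,MY20}]\label{TRIVIAL}
Let $\Lambda'$ be a finite-dimensional algebra of finite global dimension, $Z$ a finite-dimensional bimodule, and $A=\Lambda'\ltimes Z$.
\begin{enumerate}
\item If $Z^m=0$ for some $m$, then $\gldim A<\infty$.
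\item If $Z^m\ne0$, then $\gldim A\ge m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Grade $A$ by placing $Z$ in internal degree $1$. Let $M$ be a complex of $\Lambda'$-modules, viewed as a complex of $A$-modules in internal degree $0$. The exact sequence $0\to Z\to A\to\Lambda'\to0$ gives a triangle of complexes of graded $A$-modules
\begin{equation}\label{EQTRI} (MZ)\langle1\rangle\longrightarrow M\otimes^{\mathbf L}_{\Lambda'}A\longrightarrow M\longrightarrow (MZ)\langle1\rangle[1], \end{equation}
where $\langle1\rangle$ raises the internal degree by one.

1. The middle term $M\otimes^{\mathbf L}_{\Lambda'}A$ is perfect over $A$. So $M$ is perfect over $A$ if $MZ$ is. Since $MZ^m=0$, every $M$ is perfect over $A$, and this includes the simple $A$-modules.

2. Apply $-\otimes_A^{\mathbf L}\Lambda'$ to (\ref{EQTRI}). The middle term becomes $M$, in internal degree $0$. By induction on $m$, the part of $M\otimes^{\mathbf L}_A\Lambda'$ of internal degree $m$ is $MZ^m[m]$. Take $M=\Lambda'$. The homology of $Z^m$ lies in non-negative degrees, so $\Tor_i^A(\Lambda',\Lambda')\ne0$ for some $i\ge m$.
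\end{proof}

\begin{remark}
Some hypothesis on $k$ is necessary in Theorem~\ref{MAIN}. Over an algebraically closed or real closed field the length of an algebra bounds its dimension, and Schofield's theorem applies. We do not determine the exact class of fields over which the length gives a bound, and we have made no attempt to find a small value of $\ell$.
\end{remark}

\end{document}
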